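\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amssymb}

\title[A short proof of the generalised Hopf type formulas]{\bf A short proof of the
generalised Hopf type formulas for the lower central series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hopf type formulas, non-abelian derived functors, \v{C}ech derived functors}
\subjclass{18G50, 18G10}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\al{\alpha}
\def\si{\sigma}
\def\ep{\epsilon}
\def\Gm{\Gamma}
\def\De{\Delta}
\def\la{\langle}
\def\ra{\rangle}
\def\lra{\longrightarrow}
\def\seq{\subseteq}
\def\eset{\emptyset}
\def\fF{{\mathfrak F}}
\def\tpi{\widetilde{\pi}}
\def\Ker{\operatorname{Ker}}
\def\id{\operatorname{id}}

\begin{document}

\begin{abstract}
Donadze, Inassaridze and Porter expressed the non-abelian derived
functors and the top $n$-fold \v{C}ech derived functors of
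$Z_k(G)=G/\Gm_k(G)$ by formulas of Hopf type. We give a short proof
of their result. An exact $n$-presentation splits as a cube of
pointed sets, so the free group functor turns it into a split cube
of groups. The formula for the derived functors then follows from
one commutator lemma and the long exact homotopy sequence. The same
lemma computes the \v{C}ech derived functor.
\end{abstract}

\maketitle

\section*{Introduction and Summary}

If $G=F/R$ with $F$ free, then Hopf's formula reads
$$
H_2(G)\cong \frac{R\cap [F,F]}{[F,R]}\;.
$$
Brown and Ellis \cite{BE} extended it to $H_{n+1}(G)$ by topological
methods, using $n$ normal subgroups in place of one. Donadze,
Inassaridze and Porter \cite{DIP} showed that an exactness hypothesis
has to be added to the statement in \cite{BE}. They also replaced
abelianisation by the functors $Z_k(G)=G/\Gm_k(G)$, where $\Gm_k(G)$
is the $k$-th term of the lower central series. Their main result,
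Theorems 20 and 21 of \cite{DIP}, is as follows. All its terms are
defined in the sections below.

\medskip

{\noindent \bf Theorem DIP (\cite{DIP}).} {\em Let $n\ge 1$ and
$k\ge 2$. Let $\fF$ be a free exact $n$-presentation of a group $G$,
with induced normal $(n+1)$-ad $(F;R_1,\ldots,R_n)$. Then
$$
L_nZ_k(G)\;\cong\;
\frac{R_1\cap\cdots\cap R_n\cap\Gm_k(F)}{D_k(F;R_1,\ldots,R_n)}
\;\cong\;{\mathcal L}_n^{n\text{\rm -fold}}Z_k(G)\;.
$$}

Since $L_nZ_2(G)\cong H_{n+1}(G)$, the case $k=2$ is the corrected
Brown--Ellis formula.

The proof in \cite{DIP} computes the \v{C}ech derived functor by means
of crossed $n$-cubes and non-abelian mapping cones. It reaches
$L_nZ_k$ through a homotopy comparison theorem for $n$-presentations
and a further calculation in a simplicial resolution. Everaert, Gran
and Van der Linden \cite{EGV} proved the first isomorphism in a much
more general setting. They construct a tower of Galois structures on
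categories of higher extensions, and then identify the resulting
denominators with products of commutators. Everaert \cite{Ev} used
higher central extensions to prove directly that the quotient does not
depend on the presentation. Recently Afsa and Van der Linden \cite{AV}
compared \v{C}ech and cotriple derived functors in semi-abelian
varieties, by combining that tower with a categorical form of a
theorem of Loday \cite{Lo}. Degree one is treated by Culot and
Everaert \cite{CE}.

The proof given here needs no crossed cubes, mapping cones, higher
central extensions or comparison of presentations. We apply $\Gm_k$
to the standard free resolutions of all the vertices of $\fF$,
\emph{keeping the augmentations}, and take the intersection of the
kernels at the initial vertex. The reduced homotopy group of the
result in degree $-1$ is exactly the Hopf quotient, and $n$ connecting
homomorphisms identify it with $L_nZ_k(G)$. Both assertions rest on
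one observation: an exact cube has compatible set-theoretic sections,
and in each degree of the resolution these become homomorphisms.

The closest earlier argument is that of Ellis \cite{El}. The idea of
shifting dimension along the long exact sequences of iterated relative
derived functors is his, and builds on Keune \cite{Ke}; a related
induction is used in \cite{EGV}. Ellis and Mikhailov
\cite[Section 5]{EM} explain that this method needs a connectivity
hypothesis omitted from \cite{El}, and record its use for nilpotent
groups of class two. What we add is the use of set-theoretic sections
and of degree $-1$. These supply the exact sequences and identify their
last term, for all $n$ and $k$ at once. Among our lemmas,
Lemma~\ref{sections} is the usual lifting induction for exact cubes,
carried out for pointed sets; compatible splittings of squares also
occur in \cite{CE}. Lemma~\ref{comm} is a form of Lemma 5 and
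Proposition 6 of \cite{DIP}. Lemma~\ref{corner} is a top-degree
version of Loday's theorem, proved with Quillen's spectral sequence,
which is also the tool used in \cite{AV}. All three are proved in full,
and no result of \cite{DIP} is assumed.

\medskip

In Section 1 we construct the sections, and in Section 2 we prove the
commutator lemma.

Section 3 contains the first isomorphism of Theorem DIP
(Theorem~\ref{main}). It uses only standard facts about Moore complexes
and the cotriple resolution.

In Section 4 we deduce the second isomorphism (Theorem~\ref{cech}). A
closing remark shows that freeness can be replaced by the weaker
vanishing conditions stated without proof after Theorem 21 of
\cite{DIP}.

\section{Exact $n$-presentations and their sections}

Put $\la n\ra=\{1,\ldots,n\}$, and write $A+j$ for $A\cup\{j\}$ and
$A-j$ for $A\setminus\{j\}$. An \emph{$n$-cube of groups} $\fF$
consists of groups $\fF_A$, $A\seq\la n\ra$, and homomorphisms
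$\al^A_B:\fF_A\to\fF_B$, $A\seq B$, forming a functor. A $0$-cube is
just a group. We put
$$
F=\fF_\eset\;,\qquad \al_i=\al^\eset_{\{i\}}\;,\qquad R_i=\Ker\al_i\;,
$$
and call $(F;R_1,\ldots,R_n)$ the \emph{induced normal $(n+1)$-ad}.
The cube is an \emph{$n$-presentation} of $G=\fF_{\la n\ra}$. It is
\emph{free} if $\fF_A$ is free for all $A\ne\la n\ra$, and \emph{exact}
if $\fF_A\to\lim_{B\supsetneq A}\fF_B$ is surjective for all
$A\ne\la n\ra$.

\medskip

{\noindent \em Definition.} An $n$-cube $\fF$ is \emph{set-split} if
for each $j\in\la n\ra$ there are maps of sets
$\si^j_A:\fF_{A+j}\to\fF_A$, $j\notin A$, such that
\begin{equation}\label{split}
\si^j_A(1)=1\;,\qquad \al^A_{A+j}\si^j_A=\id\;,\qquad
\al^A_B\si^j_A=\si^j_B\al^{A+j}_{B+j}\quad(A\seq B,\ j\notin B)\;.
\end{equation}

No relation is required between the sections for different $j$. Every
face of a set-split cube is set-split, by restriction.

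\begin{lemma}\label{sections}
Every exact $n$-cube is set-split.
\end{lemma}

\begin{proof}
Fix $j$ and construct $\si^j_A$ by descending induction on $|A|$. Let
$y\in\fF_{A+j}$. For $B\supsetneq A$ put
$$
x_B=\al^{A+j}_B(y)\ \text{ if } j\in B\;,\qquad
x_B=\si^j_B\al^{A+j}_{B+j}(y)\ \text{ if } j\notin B\;.
$$
We have $\al^B_{B+i}(x_B)=x_{B+i}$ for all $i\notin B$. This is clear
if $j\in B$. Otherwise it follows from the second identity of
(\ref{split}) for $\si^j_B$ when $i=j$, and from the third when
$i\ne j$. By exactness some $x\in\fF_A$ maps to every $x_B$. If $y=1$,
all the $x_B$ are $1$ and we choose $x=1$. Then $\si^j_A(y)=x$
satisfies (\ref{split}).
\end{proof}

This is the only place where exactness is used.

\section{Normal $(n+1)$-ads of groups and idempotents}

Let $R_1,\ldots,R_n$ be normal subgroups of a group $F$. For
$A\seq\la n\ra$ put $R_A=\bigcap_{i\in A}R_i$, with $R_\eset=F$, and
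$$
D_k(F;A)=\prod_{A_1\cup\cdots\cup A_k=A}
[R_{A_1},[R_{A_2},\ldots,[R_{A_{k-1}},R_{A_k}]\ldots]]\;.
$$
The sets $A_t$ may be empty and may overlap. The denominator
$D_k(F;R_1,\ldots,R_n)$ in Theorem DIP is $D_k(F;\la n\ra)$. Since
$[L,MN]=[L,M][L,N]$ for normal subgroups, we have
$$
D_1(F;A)=R_A\;,\qquad D_k(F;A)=\prod_{B\cup C=A}[R_B,D_{k-1}(F;C)]\;.
$$
Also $D_k(F;\eset)=\Gm_k(F)$ and $D_k(F;A)\seq R_A\cap\Gm_k(F)$.

\begin{lemma}\label{comm}
Let $e_1,\ldots,e_n$ be idempotent endomorphisms of a group $E$, whose
kernels $S_1,\ldots,S_n$ satisfy $e_j(S_i)\seq S_i$ for all $i,j$. Let
$\ep:E\to F$ be a homomorphism with $\ep(S_A)=R_A$ for all
$A\seq\la n\ra$. Then
$$
\ep\big(S_{\la n\ra}\cap\Gm_k(E)\big)=D_k(F;\la n\ra)\;,\qquad k\ge 1\;.
$$
\end{lemma}

\begin{proof}
Write $D_k(A)$ for the subgroup $D_k(E;A)$ formed from the $S_i$. We
show by induction on $k$ that
\begin{equation}\label{cong}
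e_j(w)\equiv w\mod D_k(A+j)\qquad\text{for all } w\in D_k(A)\;.
\end{equation}
For $k=1$, the element $w^{-1}e_j(w)$ lies in $S_A$ because
$e_j(S_A)\seq S_A$, and in $S_j$ because $e_j$ is idempotent. For
$k>1$ it suffices to treat a generator $w=[x,y]$, where $x\in S_B$,
$y\in D_{k-1}(C)$ and $B\cup C=A$. By induction $e_j(x)=xu$ and
$e_j(y)=yv$, with $u\in S_{B+j}$ and $v\in D_{k-1}(C+j)$. Modulo
$D_k(A+j)$, the element $u$ commutes with $y$ and $v$, and $v$
commutes with $x$. Hence $e_j(w)=[xu,yv]\equiv[x,y]$, which proves
(\ref{cong}).

Now let $w\in S_{\la n\ra}\cap\Gm_k(E)$. Then $w\in D_k(\eset)$, and
$e_j(w)=1$ for every $j$. Applying (\ref{cong}) for $j=1,\ldots,n$ in
turn gives $w\in D_k(\la n\ra)$. Thus
$S_{\la n\ra}\cap\Gm_k(E)=D_k(\la n\ra)$. The image of this subgroup is
$D_k(F;\la n\ra)$, since $\ep(S_A)=R_A$ for all $A$.
\end{proof}

\section{The Hopf type formula for non-abelian derived functors}

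Fix $k\ge 2$. The Moore complex of a simplicial group $X_*$ is
$N_mX=\bigcap_{i<m}\Ker d_i$, with differential $d_m$. Recall that $N$
preserves surjections: a lift $x$ of an element of $N_m$ is moved into
$N_m$ by replacing $x$ with $x(s_id_ix)^{-1}$ for $i=0,\ldots,m-1$ in
turn.

Suppose that $X_*$ has an augmentation $\ep:X_0\to X_{-1}$ with normal
image. Extend the Moore complex by $\ep$, and write $\tpi_qX_*$,
$q\ge -1$, for its homology. Thus $\tpi_q=\pi_q$ for $q\ge 1$, and
$\tpi_{-1}X_*=X_{-1}/\ep(X_0)$. A short exact sequence of such
augmented simplicial groups gives a short exact sequence of extended
Moore complexes, and hence a long exact sequence of the groups $\tpi_q$.

For a pointed set $H$, let $PH$ be the free group on symbols $\bar x$,
$x\in H$, with the base point set equal to $1$. We regard groups as
sets pointed at $1$. The cotriple resolution of a group $G$ is
$$
P_mG=P^{m+1}G\;,\qquad m\ge -1\;,
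$$
with augmentation $\ep:PG\to G$, $\ep(\bar x)=x$. Note that for
$m\ge 0$ the functor $P_m$ takes \emph{pointed maps} to
\emph{homomorphisms}.

We use the following standard facts \cite{BB,In}. The augmented
simplicial group $P_*G$ is a free simplicial resolution of $G$, so
all $\tpi_qP_*G$ are trivial. The non-abelian derived functors are
given by $L_rZ_k(G)=\pi_rZ_k(P_*G)$, and they vanish for $r\ge 1$ when
$G$ is free.

\medskip

{\noindent \em Definition.} For an $n$-cube $\fF$, $n\ge 0$, let
$K_*(\fF)$ be the augmented simplicial group
$$
K_m(\fF)=\Gm_k(P_mF)\cap\bigcap_{i=1}^n\Ker P_m(\al_i)\;,\qquad m\ge -1\;,
$$
and put $h_q(\fF)=\tpi_qK_*(\fF)$ for $q\ge -1$.

\medskip

The augmentation has normal image, because $K_0(\fF)$ is normal in
$PF$ and $PF\to F$ is surjective. For a $0$-cube $G$ we have
$K_*(G)=\Gm_k(P_*G)$. Since $\Gm_k$ preserves surjections,
$h_{-1}(G)=1$. The long exact sequence of
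$1\to\Gm_k(P_*G)\to P_*G\to Z_k(P_*G)\to 1$ gives
\begin{equation}\label{zero}
h_q(G)\cong L_{q+1}Z_k(G)\;,\qquad q\ge 0\;.
\end{equation}
In particular, all the $h_q(G)$ are trivial when $G$ is free.

\begin{proposition}\label{bottom}
If $\fF$ is a set-split $n$-cube, then
$$
h_{-1}(\fF)=\frac{R_{\la n\ra}\cap\Gm_k(F)}{D_k(F;\la n\ra)}\;.
$$
\end{proposition}

\begin{proof}
The numerator is $K_{-1}(\fF)$, so we have to compute $\ep K_0(\fF)$.
On $E=PF$ consider the idempotents $e_j=P(\si^j_\eset\al_j)$, whose
kernels are $S_j=\Ker P(\al_j)$. For $i\ne j$, (\ref{split}) gives
$$
\al_i\,\si^j_\eset\al_j=\si^j_{\{i\}}\al^{\{j\}}_{\{i,j\}}\al_j
=\si^j_{\{i\}}\al^{\{i\}}_{\{i,j\}}\,\al_i\;.
$$
Applying $P$, we get $e_j(S_i)\seq S_i$. Next, $\ep(S_A)\seq R_A$ by
naturality of $\ep$. Equality holds because $\bar r\in S_A$ whenever
$r\in R_A$. Since $K_0(\fF)=S_{\la n\ra}\cap\Gm_k(E)$,
Lemma~\ref{comm} gives $\ep K_0(\fF)=D_k(F;\la n\ra)$.
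\end{proof}

\begin{proposition}\label{shift}
If $\fF$ is a set-split free $n$-presentation of $G$, $n\ge 0$, then
$$
h_q(\fF)\cong h_{q+n}(G)\;,\qquad q\ge -1\;.
$$
In particular, all the $h_q(\fF)$ are trivial when $G$ is free.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. View $\fF$ as a
morphism $\fF'\to\fF''$ of $(n-1)$-cubes, where $\fF'_A=\fF_A$ and
$\fF''_A=\fF_{A+n}$ for $A\seq\la n-1\ra$. By definition, $K_*(\fF)$
is the kernel of $K_*(\fF')\to K_*(\fF'')$.

For $m\ge 0$ the maps $P_m(\si^n_A)$ form a morphism of cubes of groups
$P_m\fF''\to P_m\fF'$, which is a section of $P_m\fF'\to P_m\fF''$.
Hence $K_m(\fF')\to K_m(\fF'')$ is surjective for $m\ge 0$. Replace
$K_{-1}(\fF'')$ by the image of $K_{-1}(\fF')$. This image contains
$\ep K_0(\fF'')$, and the replacement does not change $\tpi_q$ for
$q\ge 0$. We now have a short exact sequence of augmented simplicial
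groups, and therefore exact sequences
\begin{equation}\label{les}
h_{q+1}(\fF')\lra h_{q+1}(\fF'')\lra h_q(\fF)\lra h_q(\fF')\;,
\qquad q\ge -1\;.
\end{equation}
The cube $\fF'$ is a set-split free $(n-1)$-presentation of the free
group $\fF_{\la n-1\ra}$, so both outer terms vanish by induction. The
cube $\fF''$ is a set-split free $(n-1)$-presentation of $G$, so
$h_q(\fF)\cong h_{q+1}(\fF'')\cong h_{q+n}(G)$.
\end{proof}

\begin{theorem}\label{main}
Let $\fF$ be a free exact $n$-presentation of a group $G$, and let
$n\ge 1$, $k\ge 2$. Then
$$
L_nZ_k(G)\cong
\frac{R_1\cap\cdots\cap R_n\cap\Gm_k(F)}{D_k(F;R_1,\ldots,R_n)}\;.
$$
\end{theorem}

\begin{proof}
The cube is set-split by Lemma~\ref{sections}. By (\ref{zero}) and
Proposition~\ref{shift},
$L_nZ_k(G)\cong h_{n-1}(G)\cong h_{-1}(\fF)$. Now apply
Proposition~\ref{bottom}.
\end{proof}

{\noindent \em Remark.} The isomorphism is a composite of connecting
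homomorphisms, which do not depend on the chosen sections. It is
therefore natural in $\fF$.

\section{The Hopf type formula for $n$-fold \v{C}ech derived functors}

The \v{C}ech complex of a homomorphism has its $(p+1)$-fold fibre power
in degree $p$. Taking \v{C}ech complexes in all $n$ directions of a
cube $\fF$ gives an $n$-simplicial group $X$. Explicitly, with
$[p]=\{0,\ldots,p\}$, the group $X_{p_1,\ldots,p_n}$ consists of the
maps
$$
x:[p_1]\times\cdots\times[p_n]\lra F
$$
such that $x(u)\equiv x(v)$ modulo $R_i$ whenever $u$ and $v$ differ
only in the $i$-th coordinate. The faces $d^i_l$ and degeneracies
$s^i_l$ in direction $i$ omit and repeat the value $l$ of that
coordinate. Write $\De$ for the diagonal. For a free exact
$n$-presentation $\fF$ of $G$, the $n$-fold \v{C}ech derived functors
of $Z_k$ are defined by
$$
{\mathcal L}_q^{n\text{-fold}}Z_k(G)=\pi_q\De Z_k(X)\;.
$$
We compute this group for $q=n$ and arbitrary such $\fF$, so its
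independence of $\fF$ need not be known beforehand.

Call an $n$-simplicial group \emph{short} if, in each direction and for
all values of the other indices, its Moore complex is trivial in
degrees $\ge 2$. Subobjects of short $n$-simplicial groups are short.
So are quotients, because $N$ preserves surjections.

\begin{lemma}\label{corner}
Let $Y$ be a short $n$-simplicial group, $n\ge 1$. Then $\pi_q\De Y=1$
for $q>n$, and $\pi_n\De Y$ is isomorphic to the subgroup of
$Y_{1,\ldots,1}$ killed by all the faces $d^i_0$ and $d^i_1$.
\end{lemma}

\begin{proof}
This is clear for $n=1$. For $n>1$ we use Quillen's theorem \cite{Qu}
that a bisimplicial group $B$ has a first quadrant spectral sequence
$E^2_{pq}=\pi^h_p\pi^v_qB\Rightarrow\pi_{p+q}\De B$. Take
$B_{p,q}=Y_{p,\ldots,p,q}$. Then $E^2_{pq}=\pi_p\De Y^{(q)}$, where
$Y^{(q)}$ is the $(n-1)$-simplicial group obtained by taking $\pi_q$ in
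the last direction.

Here $Y^{(q)}$ is trivial for $q\ge 2$, $Y^{(0)}$ is a quotient of
$Y_{*,\ldots,*,0}$, and $Y^{(1)}$ is the subobject
$\Ker d^n_0\cap\Ker d^n_1$ of $Y_{*,\ldots,*,1}$. All are short, so by
induction $E^2_{pq}$ is trivial unless $p\le n-1$ and $q\le 1$. Hence
$\pi_q\De Y=1$ for $q>n$, and
$\pi_n\De Y\cong E^2_{n-1,1}=\pi_{n-1}\De Y^{(1)}$. By induction this
is the stated subgroup.
\end{proof}

\begin{theorem}\label{cech}
Let $\fF$ be a free exact $n$-presentation of a group $G$, and let
$n\ge 1$, $k\ge 2$. Then
$$
{\mathcal L}_n^{n\text{\rm -fold}}Z_k(G)\cong
\frac{R_1\cap\cdots\cap R_n\cap\Gm_k(F)}{D_k(F;R_1,\ldots,R_n)}\;.
$$
\end{theorem}

\begin{proof}
A map $x$ is killed by $d^i_l$ exactly when it is supported on
$\{u_i=l\}$. So $X$ is short, and hence so is its quotient $Z_k(X)$.

For $A\seq\la n\ra$ let $Q_A=X_{p_1,\ldots,p_n}$, where $p_i=1$ for
$i\in A$ and $p_i=0$ otherwise. On $Q_A$ we have the commuting
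idempotents $e_i=s^i_0d^i_0$, $i\in A$, with kernels $S_i=\Ker d^i_0$.
Let $\ep:Q_A\to F$ be evaluation at the origin, and let $B\seq A$. A
map in $S_B$ takes the value $1$ at the neighbour of the origin in each
direction $i\in B$, so $\ep(S_B)\seq R_B$. Conversely, for $r\in R_B$,
the map equal to $r$ on $\{u_i=0\text{ for all }i\in B\}$ and to $1$
elsewhere belongs to $S_B$. Thus $\ep(S_B)=R_B$. The maps in $S_A$ are
supported at the origin, so $\ep$ identifies $S_A$ with $R_A$. With
this identification, Lemma~\ref{comm} gives
\begin{equation}\label{cube}
R_A\cap\Gm_k(Q_A)=D_k(F;A)\;.
\end{equation}

Apply the fact that $N$ preserves surjections to $X\to Z_k(X)$, in each
direction in turn. It shows that the subgroup of $Z_k(Q_{\la n\ra})$
killed by all the $d^i_0$ is the image of $R_{\la n\ra}$. By
(\ref{cube}) this image is $R_{\la n\ra}/D_k(F;\la n\ra)$. The face
$d^j_1$ restricts to the inclusion $R_{\la n\ra}\seq R_{\la n\ra-j}$.
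By (\ref{cube}) again, it kills the class of $r\in R_{\la n\ra}$ if and
only if $r\in D_k(F;\la n\ra-j)$.

Finally, the groups $\fF_A$ with $j\notin A$ form a set-split free
$(n-1)$-presentation of a free group. Propositions~\ref{bottom}
and~\ref{shift} therefore give
\begin{equation}\label{face}
D_k(F;\la n\ra-j)=R_{\la n\ra-j}\cap\Gm_k(F)\;.
\end{equation}
So for every $j$ the condition on $r$ is that $r\in\Gm_k(F)$, and
Lemma~\ref{corner} completes the proof.
\end{proof}

Theorems~\ref{main} and~\ref{cech} together prove Theorem DIP.

\medskip

{\noindent \em Remark.} Both calculations remain valid for an exact
$n$-presentation $\fF$ which, instead of being free, satisfies
$$
L_1Z_k(F)=0\;,\qquad L_{|A|}Z_k(\fF_A)=L_{|A|+1}Z_k(\fF_A)=0
\quad\text{for }\eset\ne A\subsetneq\la n\ra\;.
$$
Indeed, (\ref{les}) holds for every set-split cube. For such cubes and
all $q\ge -1$, induction on $n$ gives the following.
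\begin{enumerate}
\item[(a)] If $h_{q+|A|}(\fF_A)=1$ for all $A$, then $h_q(\fF)=1$. For
the two neighbours of $h_q(\fF)$ in (\ref{les}) vanish by induction.
\item[(b)] If $h_{q+|A|}(\fF_A)=h_{q+|A|+1}(\fF_A)=1$ for all
$A\ne\la n\ra$, then $h_q(\fF)\cong h_{q+n}(G)$. For the outer terms of
(\ref{les}) vanish by (a), and the induction applies to $\fF''$ in
degree $q+1$.
\end{enumerate}
By (\ref{zero}), the displayed conditions are the hypothesis of (b) for
$q=-1$. So (b) replaces Proposition~\ref{shift} in the proof of
Theorem~\ref{main}, and (a) gives (\ref{face}) in the calculation of
$\pi_n\De Z_k(X)$.

\end{document}
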